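\documentclass[pra,aps,onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{No self-trapping without negative mass in repulsive spin-orbit coupled spinor $F=1$ condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the threshold for permanent self-trapping of a repulsive spin-orbit (SO) coupled $F=1$ Bose-Einstein condensate released in one dimension. The results are proved for the full three-component Gross-Pitaevskii equations and cover every initial state of finite energy, at any atom number. If the Rabi coupling $\Omega$ and the SO coupling $k_L$ satisfy $\Omega\ge k_L^2$, so that no effective mass is negative, the time-averaged population of every fixed region tends to zero, with an explicit rate. This includes the critical line, where simulations show an almost vanishing expansion velocity. For $\Omega<k_L^2$, the mean density of the atoms that stay behind is at most a constant times $(k_L^2-\Omega)^2$. A matching lower bound near the critical line shows that both the threshold and the exponent $2$ are exact. We also bound the density of moving wave packets, independently of the atom number. The main tool is a virial identity corrected by a two-point spin correlation.
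\end{abstract}

\maketitle

\section{Introduction}

Raman lasers can tie the spin of a neutral atom to its momentum. Such spin-orbit (SO) coupling has been realized in pseudospin-$1/2$~\cite{Lin} and spin-$1$~\cite{Campbell} Bose-Einstein condensates (BECs), and it makes the dispersion relation adjustable. In particular, the lowest branch can acquire a region of negative effective mass. In optical lattices, negative mass lets a repulsive condensate form bright gap solitons~\cite{Eiermann}, and a dense cloud can stop expanding~\cite{Anker}. It is natural to ask when SO coupling can hold a repulsive condensate together in the same way.

Khamehchi \emph{et al.}~\cite{Khamehchi} observed inhibited expansion in an SO-coupled BEC and described it as self-trapping. Colas \emph{et al.}~\cite{Colas} traced the effect to linear self-interference. Achilleos \emph{et al.}~\cite{Achilleos} obtained approximate negative-mass bright solitons by a multiscale expansion, and Mithun \emph{et al.}~\cite{Mithun} extended that analysis to $F=1$. These expansions assume a small amplitude and a single branch. Bao and Cai~\cite{Bao} gave a mathematical treatment of ground states and dynamical properties of the two-component model.

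The closest work is that of Rajaswathi \emph{et al.}~\cite{Rajaswathi}, who simulated the release of an SO-coupled $F=1$ condensate. They found that the expansion velocity nearly vanishes on the line $\Omega=k_L^2$, where $\Omega$ and $k_L$ are the Rabi and SO couplings. For repulsive interactions they reported self-trapping, as well as a localized state at $k_L=2$, $\Omega=4.1$ that they interpreted as a soliton. A simulation of finite duration cannot distinguish permanent trapping from slow spreading, and a small-amplitude expansion says nothing about dense clouds that occupy several branches. To our knowledge, no criterion for self-trapping has been proved for general solutions of this model.

In this paper, we prove that $\Omega=k_L^2$ is the exact threshold. No atoms stay trapped when $\Omega\ge k_L^2$, and the largest mean density that can stay trapped just below the threshold is of order $(k_L^2-\Omega)^2$.

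Section~\ref{sec2} describes the model. Section~\ref{sec3} discusses the dispersion relation, states the results and proves two inequalities. Section~\ref{sec4} applies these to the expanding condensate and shows that the threshold and the exponent are optimal. Section~\ref{sec5} concludes.

\section{Theoretical Model}
\label{sec2}

We use the dimensionless model of Ref.~\cite{Rajaswathi} with the axial trap switched off. The spinor $\psi=(\psi_{+1},\psi_0,\psi_{-1})^T$ obeys the Gross-Pitaevskii (GP) equations
\begin{align}
\mathrm{i}\partial_t\psi=H_0\psi+G(\psi),\qquad
H_0=\frac{p^2}{2}+k_Lp\,\Sigma_z+\Omega\Sigma_x,\qquad
G(\psi)=c_0n\psi+c_2\,\mathbf F\cdot\boldsymbol\Sigma\,\psi .
\label{gp}
\end{align}
Here $p=-\mathrm{i}\partial_x$, $k_L>0$, $\Omega>0$, and $\Sigma_{x,y,z}$ are the spin-1 matrices. The density is $n=\psi^\dagger\psi$ and the spin density is $\mathbf F=\psi^\dagger\boldsymbol\Sigma\psi$. The interaction energy density is $W=(c_0n^2+c_2|\mathbf F|^2)/2$, so that $G=\partial W/\partial\psi^*$. We keep $c_0$ and $c_2$ fixed and let the norm $N=\int n\,dx$ be arbitrary. This is equivalent to setting $N=1$ and scaling $c_0$ and $c_2$ with the atom number.

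Define
\begin{align}
g=\min(c_0,\,c_0+c_2),\qquad c_*=g-|c_2| .
\end{align}
The interaction is repulsive in every spin state when $g>0$. For the threshold theorem we assume
\begin{align}
c_*>0,\qquad\text{that is,}\qquad -c_0/2<c_2<c_0 .
\label{range}
\end{align}
This covers $^{87}$Rb and $^{23}$Na, for which $c_2/c_0\approx-0.0046$ and $0.04$~\cite{Mithun}, and the repulsive parameters of Ref.~\cite{Rajaswathi}.

For either sign of $c_2$ we can write
\begin{align}
W=\tfrac12\left(gn^2+|c_2|X^2\right),\qquad G=gn\psi+|c_2|\,\Xi,\qquad |\Xi|\le X\sqrt n .
\label{split}
\end{align}
For $c_2\ge0$, take $X=|\mathbf F|$ and $\Xi=\mathbf F\cdot\boldsymbol\Sigma\psi$. For $c_2<0$, use $|\mathbf F|^2=n^2-|\Theta|^2$ with $\Theta=\psi_0^2-2\psi_{+1}\psi_{-1}$, and take $X=|\Theta|$ and $\Xi=\Theta\,(-\psi_{-1}^*,\psi_0^*,-\psi_{+1}^*)^T$.

Let $(f,f')=\int f^\dagger f'\,dx$, with norm $\|\cdot\|$. By a \emph{solution} we mean one with $\psi,\psi_x\in L^2$, that is, $\psi\in H^1(\mathbb R)$. Since $H^1(\mathbb R)$ is an algebra, the usual contraction argument gives local existence, continuous dependence and persistence of smoothness. The norm $N$ and the energy
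\begin{align}
E=(\psi,H_0\psi)+\int W\,dx\ \ge\ \tfrac12\|\psi_x\|^2-k_L\sqrt N\,\|\psi_x\|-\Omega N
\end{align}
are conserved. Solutions therefore exist for all times, and $\|\psi_x\|$, $\sup_x n$ and $\int n^2dx$ stay bounded. We derive the identities below for smooth data. Their time-integrated consequences extend to all solutions by approximation.

With the momentum density $j=\im\psi^\dagger\psi_x$, Eq.~\eqref{gp} gives the conservation laws
\begin{subequations}
\label{cons}
\begin{align}
n_t+J_x&=0, & J&=j+k_LF_z,\\
j_t+\Pi_x&=0, & \Pi&=|\psi_x|^2-\tfrac14n_{xx}+k_L\im\psi^\dagger\Sigma_z\psi_x+W .
\label{mom}
\end{align}
\end{subequations}

\section{Analytical Results}
\label{sec3}

The three branches of $H_0$ are $p^2/2$ and $\omega_\pm=p^2/2\pm\sqrt{\Omega^2+k_L^2p^2}$. The middle and upper branches are convex. On the lower branch, the two mass parameters of Refs.~\cite{Colas,Rajaswathi} are given by
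\begin{align}
\frac1{m_1}=\frac{\omega_-'}{p}=1-\frac{k_L^2}{\sqrt{\Omega^2+k_L^2p^2}},\qquad
\frac1{m_2}=\omega_-''=1-\frac{k_L^2\Omega^2}{(\Omega^2+k_L^2p^2)^{3/2}} .
\end{align}
Negative masses thus occur exactly when
\begin{align}
\delta\equiv k_L^2-\Omega>0 .
\end{align}

A slow front is not by itself evidence of trapping. The linear self-interference pattern ends at the group velocity of the inflection points~\cite{Colas}. At these points $\Omega^2+k_L^2p^2=(k_L\Omega)^{4/3}$, so the speed is $k_L[1-(\Omega/k_L^2)^{2/3}]^{3/2}$. For $k_L=5$ and $\Omega=1,2,4,6,8,10$, this formula gives $4.15$, $3.67$, $2.96$, $2.40$, $1.94$, $1.55$. The simulated speeds in Ref.~\cite{Rajaswathi} are $4.10$, $3.64$, $2.94$, $2.38$, $1.92$, $1.52$. Linear dispersion alone therefore reproduces the reported slowdown to within $2\%$.

We define trapping through time averages, following Ruelle's description of bound states~\cite{Ruelle}. Write $\langle f\rangle_T=T^{-1}\int_0^Tf\,dt$. The functions $n(\cdot,t)$ are uniformly bounded and equicontinuous. By the Arzel\`a-Ascoli theorem, every sequence $T\to\infty$ has a subsequence along which $\langle n\rangle_T\to\rho_1(x)$ and $\langle n^2\rangle_T\to\rho_2(x)$, locally uniformly. The number of trapped atoms and their mean density are
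\begin{align}
N_{\rm tr}=\int\rho_1\,dx\le N,\qquad n_{\rm tr}=\frac1{N_{\rm tr}}\int\rho_2\,dx ,
\end{align}
with $n_{\rm tr}=0$ if $N_{\rm tr}=0$. Because $\rho_2\ge\rho_1^2$, the two quantities vanish together. A soliton or breather at rest gives $n_{\rm tr}>0$, even if the rest of the cloud escapes. Let $n_*$ be the supremum of $n_{\rm tr}$ over all solutions, of any norm, and over all such subsequences. Finally, let $N_L(t)=\int_{-L}^Ln\,dx$.

\begin{theorem}
\label{thm1}
Assume Eq.~\eqref{range}.

(i) If $\Omega\ge k_L^2$, then $n_*=0$. Every solution satisfies
\begin{align}
\langle N_L^2\rangle_T\le\frac{C\,L}{\sqrt T}\qquad(L>0,\ T\ge1),
\label{decay}
\end{align}
where $C$ depends only on $N$, $E$ and the coefficients of Eq.~\eqref{gp}.

(ii) If $\Omega<k_L^2$, then
\begin{align}
n_*\le\frac{15\,(k_L^2-\Omega)^2}{c_*\,k_L^2}.
\label{upper}
\end{align}

(iii) There are an absolute constant $C_0>0$ and a number $\delta_0=\delta_0(k_L,c_0,c_2)>0$ such that
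\begin{align}
n_*\ge\frac{C_0\,(k_L^2-\Omega)^2}{(c_0+c_2)\,k_L^2}\qquad\text{whenever }0<k_L^2-\Omega<\delta_0 .
\label{lower}
\end{align}
\end{theorem}

Theorem~\ref{thm1} concerns atoms that stay in a fixed region. The next result also constrains moving packets.

\begin{theorem}
\label{thm2}
Let $g>0$ and let $\Omega$ be arbitrary. Every nonzero solution satisfies
\begin{align}
\limsup_{T\to\infty}\Big\langle\frac1N\int n^2dx\Big\rangle_T\le\frac{k_L^2}{2g}.
\label{ceiling}
\end{align}
Every soliton $\psi=e^{-\mathrm{i}\mu t}\phi(x-vt)$ with $\phi\in H^1$ has peak density at most $k_L^2/(2g)$.
\end{theorem}

The ordinary virial $\int xj\,dx$ cannot prove Theorem~\ref{thm1}. By Eq.~\eqref{mom}, its rate of change contains $p^2+k_Lp\Sigma_z$, whose lowest eigenvalue reaches $-k_L^2/4$ for every $\Omega$. We add a spin correction $\beta(p)\Sigma_y$, in the spirit of the Foldy-Wouthuysen mean position~\cite{FW}. The correction must remove the negative part without producing interaction terms that outweigh the repulsion. The choice
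\begin{align}
\beta(p)=\frac{\sin\ell p}{\sqrt6},\qquad \ell=\frac{\sqrt6\,k_L}{\Omega},
\end{align}
meets both requirements. It couples only points a distance $\ell$ apart. Since $\mathrm{i}[\Sigma_z,\Sigma_y]=\Sigma_x$ and $\mathrm{i}[\Sigma_x,\Sigma_y]=-\Sigma_z$, the corrected single-particle rate is
\begin{align}
D(p)=p^2+k_Lp\Sigma_z+\mathrm{i}[H_0,\beta\Sigma_y]
=p^2+(k_Lp-\Omega\beta)\Sigma_z+k_Lp\beta\,\Sigma_x .
\end{align}

\begin{lemma}
\label{lem1}
For all real $p$, $D(p)\ge-\gamma$, where $\gamma=3\max(\delta,0)^2/k_L^2$.
\end{lemma}

\begin{proof}
Put $y=(k_Lp/\Omega)^2$, $\tau=\sqrt{6y}$ and $s=\sin\tau/\tau$. The lowest eigenvalue of $D(p)$ is $p^2-k_L|p|\sqrt\Phi$, where $\Phi=(1-s)^2+ys^2$. We claim that
\begin{align}
\Phi\le\frac{y}{1+y/6}.
\label{Phi}
\end{align}
If $y\ge5/2$, then $s^2\le1/(6y)\le1/15$. Hence $\Phi\le(1+15^{-1/2})^2+1/6<7/4$, while the right side of Eq.~\eqref{Phi} is at least $30/17>7/4$.

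If $y\le5/2$, we use
\begin{align}
\frac{3-2y}{3+2y}\le s\le\frac1{1+y}.
\end{align}
The lower bound follows from $\pi^2>9$ and Redheffer's inequality~\cite{Redheffer}, which states that $\sin\tau/\tau\ge(\pi^2-\tau^2)/(\pi^2+\tau^2)$ for all real $\tau$. For the upper bound, Euler's product for the sine gives $s\le e^{-y}$ when $\tau\le\pi$, and $s\le0$ when $\pi\le\tau\le\sqrt{15}$. At fixed $y$, $\Phi$ decreases with $s$ for $s\le1/(1+y)$. Inserting the lower bound for $s$ therefore gives
\begin{align}
\Phi\le y\left(1+\frac{8y}{9+4y+4y^2}\right)^{-1}.
\end{align}
Since $9+4y+4y^2\le44$, Eq.~\eqref{Phi} follows.

Now set $\theta=\Omega/k_L^2$ and $b=\sqrt{1+y/6}\ge1$. By Eq.~\eqref{Phi},
\begin{align}
k_L|p|\sqrt\Phi-p^2\le k_L^2\theta y\left(\frac1b-\theta\right)
=6k_L^2\,\frac{b+1}{b}\,(\theta b-\theta)(1-\theta b).
\end{align}
This is nonpositive if $\theta b\ge1$, which always holds when $\delta\le0$. Otherwise it is at most $12k_L^2(1-\theta)^2/4=\gamma$.
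\end{proof}

\begin{lemma}
\label{lem2}
Assume Eq.~\eqref{range}. For any spinors $\phi_a,\phi_b\in\mathbb C^3$, with densities $n_a,n_b$,
\begin{align}
P(\phi_a,\phi_b)\equiv\frac{W(\phi_a)+W(\phi_b)}2
+\frac1{\sqrt6}\re\left[\phi_b^\dagger\Sigma_yG(\phi_a)-\phi_a^\dagger\Sigma_yG(\phi_b)\right]
\ge\frac{c_*}{10}\,(n_a^2+n_b^2).
\end{align}
\end{lemma}

\begin{proof}
Let $\Delta=|n_a-n_b|$ and $\Gamma=\sqrt{n_an_b}$, so that $n_a^2+n_b^2=\Delta^2+2\Gamma^2$. Insert Eq.~\eqref{split}. The part of the real bracket proportional to $g$ is $g(n_a-n_b)\re\phi_b^\dagger\Sigma_y\phi_a\ge-g\Delta\Gamma$. For each of the two spinors, the terms of $P$ proportional to $|c_2|$ are at least $|c_2|(X^2/4-X\Gamma/\sqrt6)\ge-|c_2|\Gamma^2/6$. With $\eta=(3g+2|c_2|)/10$, we obtain
\begin{align}
P-\frac{c_*}{10}(n_a^2+n_b^2)\ge\frac\eta2\Delta^2-\frac g{\sqrt6}\Delta\Gamma+\Big(\eta-\frac{|c_2|}3\Big)\Gamma^2 .
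\end{align}
This quadratic form is nonnegative, because $\eta>0$ and
\[
\eta\Big(\eta-\frac{|c_2|}3\Big)-\frac{g^2}{12}=\frac{(g-|c_2|)(g+4|c_2|)}{150}>0 .\qedhere
\]
\end{proof}

\section{Nonlinear Dynamics}
\label{sec4}

\subsection{Expansion dynamics and absence of self-trapping}

We now prove parts (i) and (ii) of Theorem~\ref{thm1}. We localize the virial with a $\tanh$ weight, a standard device in decay problems~\cite{KMM}. For $R\ge1$, let $\chi=\sech(x/R)$ and $\varphi=\chi\psi$, and define
\begin{align}
\mathcal V(t)=\int R\tanh(x/R)\,j\,dx+(\varphi,\beta\Sigma_y\varphi).
\end{align}
In this subsection, $C$ and the $O(\cdot)$ terms depend only on $N$, $E$ and the coefficients of Eq.~\eqref{gp}. Thus $|\mathcal V|\le CR$.

The derivative of $R\tanh(x/R)$ is $\chi^2$, and $\chi'$ and $\chi''$ are uniformly $O(1/R)$. Equation~\eqref{mom} gives
\begin{align}
\frac d{dt}\int R\tanh(x/R)\,j\,dx=\int\chi^2\Pi\,dx
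=\big(\varphi,(p^2+k_Lp\Sigma_z)\varphi\big)+\int\chi^2W\,dx+O(1/R).
\label{v1}
\end{align}
Next, $\mathrm{i}\varphi_t=H_0\varphi+\chi G+[\chi,H_0]\psi$, and the last term is $O(1/R)$ in $L^2$. Since $\beta$ is bounded,
\begin{align}
\frac d{dt}(\varphi,\beta\Sigma_y\varphi)
=\big(\varphi,\mathrm{i}[H_0,\beta\Sigma_y]\varphi\big)+2\im(\beta\Sigma_y\varphi,\chi G)+O(1/R).
\label{v2}
\end{align}
In position space, $(\beta\varphi)(x)=[\varphi(x+\ell)-\varphi(x-\ell)]/(2\sqrt6\,\mathrm{i})$. Let a subscript $\ell$ denote evaluation at $x+\ell$. A shift of the integration variable yields
\begin{align}
2\im(\beta\Sigma_y\varphi,\chi G)
=\frac1{\sqrt6}\int\chi\chi_\ell\re\left[\psi_\ell^\dagger\Sigma_yG(\psi)-\psi^\dagger\Sigma_yG(\psi_\ell)\right]dx .
\end{align}
Because $|\chi_\ell-\chi|\le\ell/R$ and $\int n^2dx\le C$, the weights $\chi^2$, $\chi\chi_\ell$ and $\chi_\ell^2$ can be exchanged in any quartic term at a cost $O(1/R)$. Adding Eqs.~\eqref{v1} and \eqref{v2} and applying the two lemmas, we find
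\begin{align}
\frac{d\mathcal V}{dt}=(\varphi,D\varphi)+\int\chi\chi_\ell\,P(\psi,\psi_\ell)\,dx+O(1/R)
\ \ge\ \int\chi^2\Big(\frac{c_*}5n^2-\gamma n\Big)dx-\frac CR .
\end{align}
Averaging over time gives the basic estimate
\begin{align}
\Big\langle\int\chi^2\Big(\frac{c_*}5n^2-\gamma n\Big)dx\Big\rangle_T\le C\Big(\frac RT+\frac1R\Big).
\label{basic}
\end{align}

Let $T\to\infty$ along the subsequence that defines $\rho_1$ and $\rho_2$. Dominated convergence applies, since $\chi^2$ is integrable and $n$ is bounded. Then let $R\to\infty$. The result is
\begin{align}
\frac{c_*}5\int\rho_2\,dx\le\gamma\int\rho_1\,dx ,
\end{align}
so $n_{\rm tr}\le5\gamma/c_*$. This proves part (ii), and it gives $n_*=0$ for $\Omega\ge k_L^2$.

For the rate in part (i), set $\gamma=0$ and $R=\sqrt T$ in Eq.~\eqref{basic}. If $L\le R$, the Cauchy-Schwarz inequality gives $N_L^2\le2L\cosh^2(1)\int\chi^2n^2dx$, and Eq.~\eqref{decay} follows. If $L>R$, it follows from $N_L\le N$. \hfill$\square$

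Thus, for $\Omega\ge k_L^2$, even a window that grows as $o(\sqrt T)$ empties on average. This applies to the localized state of Ref.~\cite{Rajaswathi}, which has $k_L=2$, $\Omega=4.1$, $c_0=0.25$ and $c_2=-0.001$. That state is therefore a transient. Its slow evolution is consistent with the large positive mass $m_2(0)=41$.

The same proof covers the pseudospin-$1/2$ model with $H_0=p^2/2+k_Lp\sigma_z+\Omega\sigma_x$ and $G=c_0n\psi$, $c_0>0$. The correction $\beta\sigma_y/2$ gives the same lowest eigenvalue of $D(p)$, and Lemma~\ref{lem2} uses only that $\Sigma_y$ is Hermitian with norm at most one. Parts (i) and (ii) then hold with $c_*=c_0$.

\subsection{Density of moving wave packets}

To prove Theorem~\ref{thm2}, we use the one-dimensional interaction Morawetz functional~\cite{PV,CGT},
\begin{align}
\mathcal I=\iint\operatorname{sgn}(x-x')\,j(x)\,n(x')\,dx\,dx',\qquad
\frac{d\mathcal I}{dt}=2\int(n\Pi-jJ)\,dx .
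\end{align}
The functional is bounded in time, and its derivative follows from Eqs.~\eqref{cons}. Where $n>0$, write $\psi_x=(n_x/2+\mathrm{i}j)\psi/n+\zeta$, so that $\psi^\dagger\zeta=0$. Then
\begin{align}
n\Pi-jJ&=\tfrac14(n_x^2-nn_{xx})+n\left(|\zeta|^2+k_L\im\psi^\dagger\Sigma_z\zeta\right)+nW\notag\\
&\ge\tfrac14(n_x^2-nn_{xx})-\tfrac14k_L^2n^2+\tfrac12gn^3 .
\label{point}
\end{align}
The inequality also holds where $n=0$. After an integration by parts, we obtain $d\mathcal I/dt\ge\int(gn^3-k_L^2n^2/2)\,dx$. Let $I_T=\langle\int n^2dx\rangle_T$. The Cauchy-Schwarz inequality gives $I_T^2\le N\langle\int n^3dx\rangle_T$. Hence $gI_T^2/N-k_L^2I_T/2\le C/T$, which proves Eq.~\eqref{ceiling}.

For a soliton, the profile equation shows that $\phi$ is smooth and vanishes at infinity together with its derivatives. Equations~\eqref{cons} then give $J=vn$ and $\Pi=vj$, so $n\Pi-jJ=0$. At the maximum of $n$ we have $n_x=0$ and $n_{xx}\le0$, and Eq.~\eqref{point} gives $n\le k_L^2/(2g)$. \hfill$\square$

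In particular, $\limsup_{T\to\infty}\langle N_L\rangle_T/N\le k_L\sqrt{L/(gN)}$. Adding atoms therefore cannot pin the cloud in a region of fixed size, at any value of $\Omega$.

\subsection{Trapped density near the phase transition}

For part (iii) of Theorem~\ref{thm1}, we need localized stationary states with density of order $\delta^2$. The spectrum of $H_0$ is a half-line, so a negative-mass pulse resonates with linear waves and generally has a tail that does not decay. We cancel the tails of two pulses. This mechanism is known from homoclinic bifurcation theory~\cite{MHO} and from asymptotic and numerical work on embedded solitons~\cite{CMF,KCBS}. The point here is to control the amplitude uniformly as $\delta\to0$.

We first study the limiting profile equation
\begin{align}
(1+\epsilon^2\partial_\xi^2)(1-\partial_\xi^2)u=2u^3 .
\label{four}
\end{align}
Set $h=u+\epsilon^2u''$ and $w=\epsilon^2(u-u'')$. The origin has a one-dimensional unstable manifold. Let $u$ be the solution on it with $h\sim2e^\xi$ as $\xi\to-\infty$.

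\begin{lemma}
\label{lem3}
There are $0<\epsilon_1<\epsilon_2<1$ with the following properties. For $\epsilon\in[\epsilon_1,\epsilon_2]$, the function $h$ has a first zero $\xi_*$, which is simple and depends continuously on $\epsilon$. The values of $w(\xi_*)$ at $\epsilon_1$ and $\epsilon_2$ are nonzero and have opposite signs.
\end{lemma}

\begin{proof}
We take $\epsilon$ small, and all constants are independent of it. With $z=w'+\mathrm{i}w/\epsilon$, Eq.~\eqref{four} becomes
\begin{align}
h''=h-2u^3,\qquad z'=\frac{\mathrm{i}z}{\epsilon}+2u^3,\qquad
u=\frac{h+\epsilon\im z}{1+\epsilon^2},\qquad u'=\frac{h'+\re z}{1+\epsilon^2}.
\label{sys}
\end{align}
Let $r^2=h^2+|z|^2$. The quantity $h'^2-r^2+(1+\epsilon^2)u^4$ is conserved, and it vanishes on our orbit. Since $(1+\epsilon^2)u^2\le r^2$, we have
\begin{align}
r^2-r^4\le h'^2\le r^2 .
\label{first}
\end{align}
In particular $r\ne0$, because the orbit never reaches the origin.

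\emph{Step 1: the first pulse.} The orbit satisfies
\begin{align}
h=2e^\xi-2\int_{-\infty}^\xi\sinh(\xi-s)\,u^3ds,\qquad
z=2\int_{-\infty}^\xi e^{\mathrm{i}(\xi-s)/\epsilon}u^3ds .
\end{align}
Consider $\xi\le5$. As long as $|u|\le3e^\xi$, these formulas show that $h$, $h'$, $z$ and hence $u'$ are $O(e^\xi)$. An integration by parts improves the bound on $z$ to $O(\epsilon e^{3\xi})$, so $u=h+O(\epsilon^2e^\xi)$. The first integral equation is solved by $u=h=\sech\xi$. Gronwall's inequality therefore gives
\begin{align}
h=\sech\xi+O(\epsilon^2e^\xi),\qquad z=O(\epsilon e^{3\xi}),
\label{pulse}
\end{align}
with the same error for $h'$ and $h''$ as for $h$. This keeps $|u|<3e^\xi$, so Eq.~\eqref{pulse} holds for all $\xi\le5$. In this range $h>0$, and $h'$ has a simple zero $\xi_0=O(\epsilon^2)$. Both $\xi_0$ and $d=\re z(\xi_0)$ are continuous in $\epsilon$.

\emph{Step 2: $d\ne0$.} We use analytic continuation, as in the nonexistence proofs for the quadratic analogue of Eq.~\eqref{four}~\cite{HM,AM}. Substituting $u=2\sum_{m=1,3,\dots}(-1)^{(m-1)/2}a_me^{m\xi}$ gives $a_1=1/(1+\epsilon^2)$ and
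\begin{align}
(1+\epsilon^2m^2)\,a_m=\frac8{m^2-1}\sum_{i_1+i_2+i_3=m}a_{i_1}a_{i_2}a_{i_3}\qquad(m\ge3).
\end{align}
The sum runs over positive odd indices and has $(m^2-1)/8$ terms, so the right side is an average. By induction, $0<a_m\le1$. A second induction gives $a_m\le2^{(1-\epsilon m)/2}$. This is clear for $m\le1/\epsilon$, and for $m>1/\epsilon$ it follows from $1+\epsilon^2m^2>2$.

The series thus represents $u$ for $\re\xi<\frac12\epsilon\ln2$, and it is bounded on the half-plane $\re\xi\le\epsilon/4$. The interior of this half-plane contains $\xi_0$. If $d=0$, then $u'$ and $u'''$ vanish at $\xi_0$, so $u$ is even about $\xi_0$. Reflection would extend $u$ to a bounded, nonconstant entire function, contrary to Liouville's theorem. Hence $d\ne0$, and its sign is the same for all small $\epsilon$.

From now on we move the origin to $\xi_0$. Equation~\eqref{pulse} remains valid for $\xi\le4$.

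\emph{Step 3: the tail.} Let $\xi_*\in(4,\infty]$ be the first zero of $h$, and put $\sigma=h-h'$. At $\xi=4$ we have $h'<0$, $r<1/5$ and $\sigma<1/10$. While $h\ge0$ and $r\le1/5$, Eq.~\eqref{first} shows that $h'$ stays negative and that $r/2\le\sigma\le2r$. It follows that $|\sigma'+\sigma|=2|u|^3\le2r^3\le\sigma/4$. So $\sigma$ decreases, and $r\le2\sigma<1/5$ persists. Up to $\xi_*$, we therefore have $h'<0$ and
\begin{align}
C^{-1}e^{-5\xi/4}\le r\le Ce^{-3\xi/4}\qquad(\xi\ge4).
\label{tail}
\end{align}

\emph{Step 4: the phase of the tail.} The reflected functions $\tilde h(\xi)=h(-\xi)$, $\tilde u(\xi)=u(-\xi)$ and $\tilde z(\xi)=-z^*(-\xi)$ also solve Eqs.~\eqref{sys}. Define $(h_1,z_1,u_1)=(h-\tilde h,\,z-\tilde z,\,u-\tilde u)/(2d)$. Then $h_1(0)=h_1'(0)=0$ and $z_1(0)=1$, so
\begin{align}
h_1=-\int_0^\xi\sinh(\xi-s)\,Qu_1\,ds,\qquad
z_1=e^{\mathrm{i}\xi/\epsilon}+\int_0^\xi e^{\mathrm{i}(\xi-s)/\epsilon}Qu_1\,ds .
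\end{align}
Here $Q=2(u^2+u\tilde u+\tilde u^2)$, which is $O(e^{-3\xi/2})$ on $[0,\xi_*)$ by Eqs.~\eqref{pulse} and \eqref{tail}. Let $f=e^{-\xi}|h_1|+|z_1-e^{\mathrm{i}\xi/\epsilon}|$. Since $|u_1|\le e^\xi f+\epsilon$, we have $f(\xi)\le C\int_0^\xi e^{-s/2}(f+\epsilon)\,ds$. Gronwall's inequality gives $f\le C\epsilon$. Thus, uniformly up to $\xi_*$,
\begin{align}
z=\tilde z+2d\,e^{\mathrm{i}\xi/\epsilon}[1+O(\epsilon)],\qquad \tilde z=O(\epsilon e^{-3\xi}).
\end{align}
If $\xi_*$ were infinite, Eq.~\eqref{tail} would force $z\to0$, which is impossible because $d\ne0$. So $\xi_*$ is finite. It is a simple first zero and is therefore continuous in $\epsilon$. At $\xi_*$ we have $|z|=r\ge C^{-1}e^{-5\xi_*/4}$, so $|\tilde z|\le C\epsilon|z|$ there. Consequently
\begin{align}
w(\xi_*)=2\epsilon d\,[\sin(\xi_*/\epsilon)+O(\epsilon)].
\end{align}
The phase $\xi_*/\epsilon>4/\epsilon$ is continuous and tends to infinity as $\epsilon\to0$. Hence $w(\xi_*)$ takes both signs.
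\end{proof}

We return to the GP equations and look for solutions
\begin{align}
\psi=e^{-\mathrm{i}\mu t}\Big(\frac{q_1+\mathrm{i}q_2}{\sqrt2},\ q_3,\ \frac{q_1-\mathrm{i}q_2}{\sqrt2}\Big)^T
\end{align}
with real $q_i(x)$. Then $n=q_1^2+q_2^2+q_3^2$, and Eq.~\eqref{gp} reduces exactly to
\begin{subequations}
\label{ode}
\begin{align}
\mu q_1&=-\tfrac12q_1''+k_Lq_2'+\Omega q_3+(c_0n+2c_2q_3^2)\,q_1,\\
\mu q_2&=-\tfrac12q_2''-k_Lq_1'+(c_0n+2c_2q_3^2)\,q_2,\\
\mu q_3&=-\tfrac12q_3''+\Omega q_1+[c_0n+2c_2(q_1^2+q_2^2)]\,q_3 .
\end{align}
\end{subequations}
This system is invariant under $q\to-q$ and under the reversal $(x,q_2)\to(-x,-q_2)$. Its characteristic polynomial at the origin is
\begin{align}
(\lambda^2+2\mu)\left[\lambda^4+4(k_L^2+\mu)\lambda^2-4(\Omega^2-\mu^2)\right].
\label{char}
\end{align}
At the critical point $\Omega=-\mu=k_L^2$, there are a fourfold zero root and two nonzero real roots. The center subspace consists of the polynomial solutions of the linearized system, which have degree at most three. Such a solution vanishes if $q_1\equiv0$. Hence $A=q_1$ and its first three derivatives are coordinates on this subspace.

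We apply the center manifold theorem with parameters~\cite{HI}. For $(\mu,\Omega)$ near the critical point, it provides a locally invariant four-dimensional manifold, of any prescribed finite smoothness in the variables and the parameters. The manifold is tangent to the center subspace at the critical point, inherits both symmetries, and contains every solution that stays small for all $x$. On it, Eqs.~\eqref{ode} are equivalent to
\begin{align}
A''''+4(k_L^2+\mu)A''-4(\Omega^2-\mu^2)A=K(A,A',A'',A''';\mu,\Omega).
\label{red}
\end{align}
This equation is invariant under $A\to-A$ and under $x\to-x$, and $K$ begins with cubic terms. The uniform states $q=(A,0,-A)$, $\mu=-\Omega+2(c_0+c_2)A^2$, solve Eqs.~\eqref{ode} and lie on the manifold. Substituting them in Eq.~\eqref{red} shows that the coefficient of $A^3$ in $K$ equals $-16k_L^2(c_0+c_2)$ at the critical point.

Let $\delta>0$ be small and $\epsilon\in[\epsilon_1,\epsilon_2]$. Choose $\mu$ and $\lambda_0>0$ so that the bracket in Eq.~\eqref{char} equals $(\lambda^2-\lambda_0^2)(\lambda^2+\lambda_0^2/\epsilon^2)$. With $\nu=\mu+\Omega$, this means
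\begin{align}
\lambda_0^2=\frac{4\epsilon^2(\delta+\nu)}{1-\epsilon^2},\qquad
\nu(2\Omega-\nu)=\frac{4\epsilon^2(\delta+\nu)^2}{(1-\epsilon^2)^2}.
\label{param}
\end{align}
The implicit function theorem gives a solution $0<\nu=O(\delta^2)$, continuous in $(\epsilon,\delta)$. Now scale
\begin{align}
A(x)=\alpha\,u(\lambda_0x),\qquad
\alpha^2=\frac{\lambda_0^4}{8\epsilon^2k_L^2(c_0+c_2)}\ge\frac{2\epsilon_1^2\,\delta^2}{k_L^2(c_0+c_2)} .
\label{alpha}
\end{align}
Equation~\eqref{red} becomes Eq.~\eqref{four} plus a remainder of at least cubic order. Each derivative in $K$ contributes a factor $\lambda_0$, the coefficients vary by $O(\delta)$, and higher powers contribute factors of $\alpha$. The remainder therefore tends to zero in $C^1$ on bounded sets as $\delta\to0$, uniformly in $\epsilon$.

The unstable orbit depends continuously on $(\epsilon,\delta)$, including at $\delta=0$. By Lemma~\ref{lem3}, for every sufficiently small $\delta$ the simple zero $\xi_*$ of $h$ persists throughout $[\epsilon_1,\epsilon_2]$, and $w(\xi_*)$ still has opposite signs at the two ends. For some intermediate $\epsilon$ we thus have $h=w=0$, that is, $u=u''=0$, at $\xi_*$. The two symmetries and uniqueness imply that $u$ is odd about $\xi_*$. It therefore decays exponentially in both directions. In the original variables the orbit stays close to the origin, so it is an exact localized stationary solution of Eq.~\eqref{gp}.

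It remains to estimate its mean density. Let $\mathbf u=(u,u',u'',u''')$. The uniform states and the smoothness of the manifold give $q=\alpha[(u,0,-u)+O(\lambda_0|\mathbf u|)]$, so $n=2\alpha^2[u^2+O(\lambda_0|\mathbf u|^2)]$. Since $[\epsilon_1,\epsilon_2]$ is compact, for small $\delta$ the norms of $\mathbf u$ in $L^2$ and $L^\infty$ are bounded above, and $\int u^4d\xi$ is bounded below, by positive absolute constants. Hence $n_{\rm tr}=\int n^2dx/\int n\,dx$ is at least an absolute constant times $\alpha^2$. Together with Eq.~\eqref{alpha}, this proves Eq.~\eqref{lower}. \hfill$\square$

\section{Conclusion}
\label{sec5}

We have shown that the line $\Omega=k_L^2$, identified numerically in Ref.~\cite{Rajaswathi} as a minimum of the expansion velocity, is the exact threshold for permanent self-trapping of a repulsive SO-coupled $F=1$ condensate. On and above this line, no initial state leaves atoms behind in the time-averaged sense. Just below it, the largest trapped mean density lies between two positive multiples of $(k_L^2-\Omega)^2$, so it acts as an order parameter with critical exponent $2$. For all couplings, neither the long-time mean density of the cloud nor the peak density of a soliton can exceed $k_L^2/(2g)$.

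The threshold theorem assumes $-c_0/2<c_2<c_0$ and, as in Ref.~\cite{Rajaswathi}, no detuning or quadratic Zeeman term. The constants in Eqs.~\eqref{upper} and \eqref{lower} are not optimized. We have not examined the stability of the states used for the lower bound. Whether moving solitons can exist for $\Omega\ge k_L^2$, below the bound of Theorem~\ref{thm2}, remains open.

\end{document}
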